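# Chaos at every nonzero detuning in parametric sound generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-mode model of subharmonic generation in an acoustic interferometer is studied beyond linear stability theory. Its Hopf bifurcation is known to require that both fields be detuned, in opposite senses. It is proved that chaos requires neither condition. For every pair of detunings other than $(0,0)$ and every sufficiently large pump, the model has a topological horseshoe when the losses of the fundamental are small enough compared with those of the subharmonic. This includes detunings of equal sign, a single detuned field, and resonators with equidistant modes. At exact resonance, in the same limit, every solution converges to a stationary state, so the condition on the detunings is sharp.

## I. INTRODUCTION.

An acoustic resonator driven above a threshold amplitude emits sound at half the driving frequency [1]. When only the pump and its subharmonic lie close to cavity modes, the process is governed by two coupled amplitude equations [2]. The same equations describe the degenerate optical parametric oscillator [3,4] and two mechanical oscillators in 1:2 internal resonance [5].

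The conditions for complex dynamics in this model have mainly been sought through the stability of its stationary solutions. Sánchez-Morcillo, Espinosa, Redondo and Alba [2] showed that a Hopf bifurcation needs detunings of opposite sign with a sufficiently large product, and hence a non-equidistant resonator spectrum. They found chaos numerically near that bifurcation. The same instability is known in optics [3,4,6]. Analytical evidence of chaos has come from Melnikov's method applied to the undamped equations [7,8], with the damped case explored numerically. We know of no published proof of chaos at detunings for which the Hopf bifurcation is impossible.

The purpose of this work is to determine which detunings allow chaos in the damped model when the fundamental has the lower losses. We prove that all of them do, except exact resonance of both fields. In this regime the subharmonic consists of short spikes separated by pauses, and the effect of each spike can be computed exactly in the limit.

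Several ideas are borrowed. Fowler and McGuinness [9] described chaos in the Lorenz equations through spikes and pauses. Orbits with several pulses near a slow manifold were studied in near-integrable systems in Refs. 10 and 11. The delay of a spike is an instance of the entry–exit relation [12]. The passage from stretched paths to symbolic dynamics follows Refs. 13 and 14. The proofs below use no numerical computation.

## II. MODEL EQUATIONS.

The amplitudes $p_0$ and $p_1$ of the fundamental and the subharmonic obey [2]

$$\dot p_0=E-\gamma_0(1+i\Delta_0)p_0-i\beta p_1^2,\qquad \dot p_1=-\gamma_1(1+i\Delta_1)p_1-i\beta\bar p_1p_0. \tag{1}$$

Here $E\ne0$ is the pump, $\beta>0$ the coupling, $\gamma_j>0$ the decay rates and $\Delta_j$ the detunings. Define

$$\Gamma=\sqrt{(1+\Delta_0^2)(1+\Delta_1^2)},\qquad \gamma=\frac{\gamma_0}{\gamma_1},\qquad r=\frac{\beta|E|}{\gamma_0\gamma_1\Gamma}.$$

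Thus $\gamma$ is the loss ratio and $r$ is the pump in units of the emission threshold.

Measure time in units of $1/\gamma_1$ and put $A=-i\beta p_0e^{-2i\chi}/\gamma_1$ and $B=\beta p_1e^{-i\chi}/\gamma_1$, with $e^{2i\chi}=-iE/|E|$. Then

$$A'=\varepsilon(1-hA)-B^2,\qquad B'=-(1+i\delta)B+A\bar B, \tag{2}$$

where

$$\delta=\Delta_1,\qquad \varepsilon=\gamma r\Gamma,\qquad h=h_1+ih_2=\frac{1+i\Delta_0}{r\Gamma}. \tag{3}$$

The system is invariant under $B\to-B$. Complex conjugation replaces $(\delta,h)$ by $(-\delta,\bar h)$. Since $h_1\ge0$,

$$(|A|^2+|B|^2)'\le2\varepsilon|A|,$$

so solutions are bounded, uniformly in $\varepsilon$, over times of order $1/\varepsilon$.

For $B\ne0$ write $B^2=Ne^{i\theta}$ and $A=(u+iv)e^{i\theta}$. We follow $\theta=2\arg B$ continuously as a real number, so a shift by $2\pi$ reverses the sign of $B$. With

$$q=v-\delta,\qquad z=q+\tfrac12\varepsilon h_2,\qquad m(\theta)=\sin\theta+h_1\delta-\tfrac12\varepsilon h_1h_2,$$

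Eqs. (2) become exactly

$$\begin{aligned}
N'&=2(u-1)N, & u'&=-N+2qv+\varepsilon(\cos\theta-h_1u+h_2v),\\
\theta'&=2q, & z'&=-(2u+\varepsilon h_1)z-\varepsilon m(\theta).
\end{aligned} \tag{4}$$

In particular,

$$(Nz)'=-\lambda Nz-\varepsilon mN,\qquad \lambda=2+\varepsilon h_1. \tag{5}$$

## III. STATIONARY SOLUTIONS AND MAIN RESULTS.

The trivial solution $A=1/h$, $B=0$ is unstable for $r>1$, where a pair of stationary solutions with $B\ne0$ exists. This pair undergoes a Hopf bifurcation at some pump value only if [2,3]

$$\Delta_0\Delta_1<-1-\tfrac12\gamma(1+\Delta_0^2). \tag{6}$$

Otherwise it is linearly stable for every $r>1$.

We say that the model has a *horseshoe* if there are two disjoint compact pieces $D_\pm$ of a transversal section, exchanged by $B\to-B$, and a compact set $\Lambda\subset D_+\cup D_-$ such that:

- the first-return map is a homeomorphism of $\Lambda$;
- the itinerary map $\Lambda\to\{+,-\}^{\mathbb Z}$ is continuous and onto;
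- every periodic sequence is the itinerary of a periodic point with the same period.

The sign of the subharmonic at successive returns can then be prescribed arbitrarily. The flow has infinitely many periodic orbits and positive topological entropy.

**Theorem 1.** *Let $(\Delta_0^*,\Delta_1^*)\ne(0,0)$. There is $r_0$ such that, for each $r^*>r_0$, there is $\eta>0$ for which Eqs. (1) have a horseshoe whenever*

$$0<\gamma<\eta,\qquad |r-r^*|<\eta,\qquad |\Delta_j-\Delta_j^*|<\eta\quad(j=0,1).$$

**Theorem 2.** *Let $\Delta_0=\Delta_1=0$, $\gamma\le1$ and $\gamma r^4\le5$. Then every solution of Eqs. (1) converges to a stationary solution.*

Together they give the following criterion.

**Corollary.** *For given detunings, there is a value of $r$ at which the model has a horseshoe for all sufficiently small $\gamma$ if and only if $(\Delta_0,\Delta_1)\neq(0,0)$.*

## IV. SPIKES AND PAUSES.

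Fix a base point $(\delta_*,h_*)$ with $\delta_*\ge0$, $\operatorname{Re}h_*\ge0$ and $\delta_*\operatorname{Re}h_*=0$. In this section, limits are taken along an arbitrary sequence of parameters

$$(\varepsilon,\delta,h)\to(0,\delta_*,h_*),\qquad \varepsilon>0,\quad h_1\ge0,$$

and of solutions with convergent initial data. Thus $m\to\sin\theta$ uniformly. Since the sequence is arbitrary, the conclusions hold uniformly on compact sets of limiting data.

Freeze $A$ in the equation for $B$ and set $\delta=\delta_*$. The resulting linear system has eigenvalues $-1\pm w(A)$, where

$$w(A)=\sqrt{|A|^2-\delta_*^2}.$$

It is hyperbolic unless $w=1$. For $|A|>\delta_*$ its eigenlines are given by $q=0$, $u=\pm w$. Their angles $\theta_\pm(A)$ are defined modulo $2\pi$ by

$$A=(\pm w+i\delta_*)e^{i\theta_\pm}. \tag{7}$$

For the scalar equation $\theta'=2\operatorname{Im}(Ae^{-i\theta})-2\delta_*$, the angles $\theta_+$ are attracting and the angles $\theta_-$ are repelling.

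We call an interval with $N>\varepsilon$ a *spike*, and one with $N<\varepsilon$ a *pause*.

**Lemma 1 (spike).** *Suppose that at $t=0$ we have $N=\varepsilon$, $q\to0$, $u\to w>1$ and $\theta\to\theta_0$. Then $N$ first returns to $\varepsilon$ at a time $t_1=O(\log(1/\varepsilon))$. At that time*

$$u\to2-w,\qquad\theta\to\theta_0,\qquad z=O(\varepsilon^\alpha)$$

*for some $\alpha>0$. If $\sin\theta_0\ne0$, then eventually $z(t_1)\sin\theta_0<0$.*

*Proof.* Let $R\geq1$ bound $|u|$, $|v|$ and $N$ for $t\le1/\varepsilon$. Consider times $t\le C_0\log(1/\varepsilon)$ within the spike, with $C_0$ to be chosen. Equation (5) gives

$$N(t)z(t)=\varepsilon e^{-\lambda t}\Big[z(0)-\int_0^te^{\lambda\tau}mN\,d\tau\Big]. \tag{8}$$

For $\tau\le t$, the ratio $N(\tau)/N(t)$ is bounded both by $e^{2(R+1)(t-\tau)}$ and by $R/\varepsilon$. It is therefore at most $e^{t-\tau}(R/\varepsilon)^{1-\alpha}$, with $\alpha=1/(2R+2)$. Hence

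$$|z(t)|\le|z(0)|e^{-2t}+C\varepsilon^\alpha. \tag{9}$$

It follows that $\int|q|\,dt\to0$, and so $\theta\to\theta_0$ uniformly.

Put $x=u-1$ and $c=w-1$. Then $x'=-N+f(t)$ with $\int|f|\,dt\to0$, and $N'=2xN$. Thus $x$ is nonincreasing up to $o(1)$, and

$$x^2+N=c^2+o(1).$$

The spike has three stages:

1. Until $x=c/2$, $N$ grows at a rate at least $c$. This lasts a time $O(\log(1/\varepsilon))$.
2. Until $x=-c/2$, we have $N\ge c^2/2$. This lasts a bounded time.
3. Afterwards $x\le-c/3$, and $N$ decays to $\varepsilon$ in a time $O(\log(1/\varepsilon))$.

The constants in these durations do not depend on $C_0$, so $C_0$ can be chosen to cover the whole spike. At its end $x\to-c$, that is, $u\to2-w$. Also $\int_0^{t_1}N\,dt\to2c$.

Since $N$ rises from $\varepsilon$ to order one at a rate at most $2R$, we have $e^{-2t_1}=O(\varepsilon^{1/R})$. Then (9) gives $z(t_1)=O(\varepsilon^\alpha)$.

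Finally, in (8) we have $z(0)\to0$ and $m\to\sin\theta_0$ uniformly, while $\int e^{\lambda\tau}N\,d\tau\ge c$ eventually. This gives the sign of $z(t_1)$. ∎

If $w>2$, the spike ends with $u<0$. We describe such a limiting state by the pair $(w_0,\theta_0)$, where $w_0=-u>0$. The corresponding value of $A$ is

$$P(w_0,\theta_0)=(-w_0+i\delta_*)e^{i\theta_0}.$$

Let $\hat A(s)$ solve the slow equation $d\hat A/ds=1-h_*\hat A$ with $\hat A(0)=P(w_0,\theta_0)$. We call an arc $0\le s\le T$, with $T>0$, *admissible* in either of two cases.

**(a)** $w(\hat A)>1$ on the whole arc. We then put $s_0=0$.

**(b)** $\delta_*=0$, $\hat A$ never vanishes, $|\hat A(0)|<1$, and $|\hat A|$ meets the value $1$ exactly once, transversally. Moreover
$$J(s)=\int_0^s(|\hat A|-1)\,ds'$$
has a zero $s_0\in(0,T)$. This zero is necessarily unique.

Admissibility is an open condition, and $s_0$ depends continuously on $(w_0,\theta_0)$. In both cases $w(\hat A)>1$ on $[s_0,T]$.

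**Lemma 2 (pause).** *Suppose that at $t=0$ we have $N=\varepsilon$, $q\to0$, $u\to-w_0<0$ and $\theta\to\theta_0$, and that the slow arc is admissible. Let $t_e\le\infty$ be the first return time to $N=\varepsilon$, and put $s_e=\varepsilon t_e$.*

*(i) We have $t_e\to\infty$ and $\liminf s_e\ge s_0$. Also $A(s/\varepsilon)-\hat A(s)\to0$ uniformly for $s\le\min(s_e,T)$.*

*(ii) If $s_e\le T$, then $q\to0$ and $u-w(\hat A(s_e))\to0$ at time $t_e$.*

*(iii) If $\sin\theta_0\ne0$ and $z(0)\sin\theta_0\le0$, then $s_e\to s_0$ and $\theta(t_e)\to\theta_+(\hat A(s_0))$. The branch of $\theta_+$ is continued along the arc from the attracting angle next above $\theta_0$ if $\sin\theta_0<0$, and next below $\theta_0$ if $\sin\theta_0>0$.*

*Proof.* During the pause $|A'|\le C\varepsilon$, and $b=B/\sqrt\varepsilon$ satisfies $|b|\le1$. On bounded time windows, subsequential limits of $b$ solve the frozen linear system.

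(i) The limit that starts at $t=0$ lies on the eigenline with $u=-w_0$. Hence $N$ decreases on every bounded time interval, and $t_e\to\infty$.

Pass to a subsequence with $\min(s_e,T)\to S$ and with $A(s/\varepsilon)\to\tilde A(s)$ uniformly. In slow time,

$$dA/ds=1-hA-b^2.$$

For $0<s<S$, we have $b(s/\varepsilon)\to0$ in each of two situations:

- If $w(\tilde A(s))\ne1$, because a hyperbolic linear system has no nonzero solution bounded on the whole line.
- If $\int_0^s(|\tilde A|-1)\,ds'<0$, because $N'\le2(|A|-1)N$.

Let $[0,S']$ be the largest interval on which $\tilde A=\hat A$, and suppose $S'<S$. By admissibility, one of the two situations holds just to the right of $S'$. By dominated convergence, $\tilde A$ solves the slow equation there, a contradiction. Hence $\tilde A=\hat A$ on $[0,S]$.

In case (b), a return to $N=\varepsilon$ requires $\int_0^{s_e}(|A|-1)\,ds\ge0$. This excludes $0<S<s_0$, where $J(S)<0$. It also excludes $S=0$, since then $|A|<1$ throughout the pause. Thus $\liminf s_e\ge s_0$.

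(ii) Any limit of $b(t_e+\cdot)$ solves a frozen system with $w>1$, is bounded for negative times, and has modulus one at time zero. It therefore lies on the unstable eigenline, which is the claim.

(iii) Take $\sin\theta_0<0$; the other case is analogous. Fix a small $\mu_0>0$. Over times $O(\log(1/\varepsilon))$, $A$ changes by $o(1)$. As long as $|z|\le\mu_0$, the angle then stays close to the repelling angle $\theta_0$. Thus $u\le-w_0/2$ and $m\le-c$ for some $c>0$. By (4), $z$ remains nonnegative and

$$z'\ge\tfrac12w_0z+c\varepsilon.$$

So $z$ reaches $\mu_0$ at a time $t_2=O(\log(1/\varepsilon))$, when $\theta$ lies a fixed distance above $\theta_0$. Since $z\to0$ on bounded intervals, $t_2\to\infty$ and $N(t_2)/\varepsilon\to0$. The remaining duration of the pause therefore tends to infinity.

The coefficients of the scalar equation for $\theta$ vary at a rate $O(\varepsilon)$, and its zeros are simple along the arc. Hence $\theta$ enters any prescribed small neighbourhood of the next attracting angle within a bounded time. It cannot leave that neighbourhood during the pause, because the field points inward at its ends. Integrating $N'/N=2(u-1)$ gives

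$$\varepsilon\log(N/\varepsilon)=2\int_0^s\big(w(\hat A)-1\big)\,ds'+o(1),\qquad s\le\min(s_e,T).$$

The left side is nonpositive, and the integral is positive for $s>s_0$. With (i), this gives $s_e\to s_0$. ∎

The two lemmas define limit maps. A spike that starts at a point $A$ with $w(A)>2$ ends in the state

$$\mathcal S(A)=\big(w(A)-2,\ \theta_+(A)\big).$$

A pause followed by a spike acts as

$$\mathcal G(w_0,\theta_0)=\mathcal S\big(\hat A(s_0)\big),$$

with the branch of $\theta_+$ given in Lemma 2(iii). We regard $\mathcal G$ as defined when $\sin\theta_0\ne0$, an admissible arc exists, and $w(\hat A(s_0))>2$. It is continuous and commutes with shifts of the angle by $2\pi$.

Lemma 1 supplies the sign condition needed in Lemma 2(iii). Thus, after any spike described by Lemma 1, true solutions follow any finite number of iterates of $\mathcal G$, as long as these are defined. When $\sin\theta_0=0$, the pause can last much longer. This is the source of chaos.

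## V. A CRITERION FOR CHAOS.

**Proposition.** *Let $\theta_*\in\{0,\pi\}$. Suppose there are an interval $I=[w_1,w_2]\subset(0,\infty)$, numbers $T>0$ and $X_a<X_b$, and an integer $n\ge2$ such that the following hold for every $w\in I$.*

*(H1) The slow arc from $P(w,\theta_*)$ is admissible on $[0,T]$. Along it $X=\operatorname{Re}\hat A$ has positive derivative, $X(s_0)<X_a$ and $X(T)>X_b$.*

*(H2) For each point $\hat A$ of this arc with $X\in[X_a,X_b]$, the state $(w^\sharp,\theta^\sharp)=\mathcal G^{n-1}(\mathcal S(\hat A))$ is defined, and $w_1<w^\sharp<w_2$.*

*(H3) With a continuous choice of $\theta_+$ in $\mathcal S$, there is an integer $l$ such that $\theta^\sharp-\theta_*-2\pi l$ has opposite signs at $X_a$ and $X_b$.*

*Then Eqs. (2) have a horseshoe for all $(\varepsilon,\delta,h)$ sufficiently close to $(0,\delta_*,h_*)$ with $\varepsilon>0$ and $h_1\ge0$.*

*Proof.* By continuity and compactness, we can fix a small $\kappa>0$ such that the hypotheses persist for all initial angles with $|\theta-\theta_*|\le\kappa$. We also require that $|\theta^\sharp-\theta_*-2\pi l|>2\kappa$ at $X_a$ and $X_b$, and that the $n-1$ intermediate angles satisfy $|\sin\theta|>2\kappa$.

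*Step 1. The section.* Put $\mu=1/\log(1/\varepsilon)$ and define

$$D_+=\Big\{N=\varepsilon,\ \ -u\in I,\ \ |\theta-\theta_*|\le\kappa,\ \ \Big|z+\mu\cos\theta_*\,\frac{\theta-\theta_*}{\kappa}\Big|\le\mu\Big\}.$$

Let $D_-$ be its image under $B\to-B$, and put $D=D_+\cup D_-$. Each $D_\pm$ is a topological cube on which $N'<0$. On its two faces $\theta=\theta_*\pm\kappa$ (mod $2\pi$) we have $z\sin\theta\le0$. A *crossing* is a path in one cube that joins these two faces.

Lemma 2 applies uniformly on $D$. For parameters near the base point, $N'(t_e)>0$ whenever $s_e\le T$, by (ii). Hence $s_e$ is continuous near every such point. The set $\{s_e\le T\}$ is closed, because $t_e$ is bounded away from zero. Therefore

$$K_0=\{x\in D:\ s_e\le T,\ \ X_a\le\operatorname{Re}A(t_e)\le X_b\}$$

is compact.

*Step 2. The return map.* For $x\in K_0$, let $F(x)$ be the point at which the $n$th spike ends. All passages through $N=\varepsilon$ up to that time are transversal, so $F$ is continuous. By Lemmas 1 and 2 and (H2), at $F(x)$:

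- $-u\in I$ and $|z|\le\mu/2$;
- $\theta$ is uniformly close to $\theta^\sharp$ modulo $2\pi$;
- $z\sin\theta<0$ if the distance from $\theta$ to $\theta_*+2\pi\mathbb Z$ lies in $[\kappa/2,\kappa]$.

These facts imply that $F(x)\in D$ whenever that distance is at most $\kappa$. The earlier spikes end outside $D$. Thus $F$ is the first-return map on the compact set $K=\{x\in K_0:F(x)\in D\}$.

*Step 3. Stretching.* Take a crossing of $D_+$; the case of $D_-$ follows by symmetry. Choose $\theta_+$ continuously over the family of slow arcs. By Lemma 2(ii), wherever $s_e\le T$ the angle $\theta(t_e)$ is close to $\theta_++2\pi j$, for a locally constant integer $j$.

At the two ends of the crossing $\sin\theta$ has opposite signs. By Lemma 2(iii), both ends have $\operatorname{Re}A(t_e)<X_a$, and their values of $j$ differ by one. The crossing must therefore contain a point with $s_e>T$.

Move inward from either end. The time $s_e$ varies continuously, with $j$ constant, until it reaches $T$. At that point $\operatorname{Re}A(t_e)>X_b$. We obtain two subpaths in $K_0$, with values of $j$ differing by one, along which $\operatorname{Re}A(t_e)$ runs from $X_a$ to $X_b$.

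On each subpath the real angle of $F$ is close to $\theta^\sharp+2\pi j$. By (H3) it traverses the interval of half-width $\kappa$ centred at $\theta_*+2\pi(l+j)$. By Step 2, a smaller subpath lies in $K$ and is mapped onto a crossing. The two values of $l+j$ have different parity. Hence **every crossing of either cube contains a subpath in $K$ mapped onto a crossing of $D_+$, and another mapped onto a crossing of $D_-$.**

*Step 4. Itineraries.* Iteration of Step 3 shows that every finite word in $\{+,-\}$ is realized by a nonempty compact subset of $K$. Let $\Lambda$ be the set of points whose forward and backward iterates all exist and lie in $K$. It is compact, and $F$ is a homeomorphism of it. By compactness, the itinerary map is onto. It is continuous because $D_\pm$ are disjoint and compact.

For periodic points we use the argument of Ref. 14. Given a sequence of period $k$, let $K'$ be the compact set of points that follow it for $k$ returns, and put $H=F^k$ on $K'$. Identify the initial cube with $[0,1]\times[0,1]^2$, with coordinates $(x_1,x_2)$, so that crossings join $x_1=0$ to $x_1=1$. By Step 3 and the intermediate value theorem, the compact set

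$$\Sigma=\{x\in K':H_1(x)=x_1\}$$

meets every crossing.

Define $\phi(x)=-\operatorname{dist}(x,\Sigma)$ if $x$ can be joined to the face $x_1=0$ without meeting $\Sigma$, and $\phi(x)=\operatorname{dist}(x,\Sigma)$ otherwise. This function is continuous, nonpositive on $x_1=0$ and nonnegative on $x_1=1$. Extend $H_2$ continuously to a map from the cube into $[0,1]^2$. The Poincaré–Miranda theorem gives a zero of $(\phi,\,x_2-H_2)$. This zero lies in $\Sigma$, so it is a fixed point of $H$ with the required itinerary. ∎

## VI. CHAOS IN THE DETUNED RESONATOR.

We verify the criterion in two cases, which together prove Theorem 1.

### A. Detuned subharmonic.

By conjugation we may assume $\delta_*=\Delta_1^*>0$. Take $h_*=0$ and $\theta_*=\pi$. The slow arc from $P(w,\pi)$ is the line $\hat A=X-i\delta_*$, with $X=w+s$. On it $w(\hat A)=X$, so it is of type (a) when $w>1$.

By (7), a step of type (a) is

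$$\mathcal G(w,\theta)=\Big(w-2,\ \theta+\pi-2\arctan\frac{\delta_*}{w}\Big),$$

with the angle taken modulo $2\pi$. If the first spike starts at $X-i\delta_*$, the state after $k$ spikes is therefore

$$\big(X-2k,\ (k+1)\pi-d_k(X)\big),\qquad d_k(X)=2\sum_{i=0}^{k-1}\arctan\frac{\delta_*}{X-2i}. \tag{10}$$

The quantity

$$d_n(2n+1)=2\sum_{k=1}^n\arctan\frac{\delta_*}{2k+1}$$

diverges as $n\to\infty$. Choose an odd $n$ for which it exceeds $\pi$; necessarily $n\ge3$. Since $d_n$ decreases strictly to zero, there is $X_*>2n+1$ with $d_n(X_*)=\pi$. For example, when $\delta_*^2>7$ one can take $n=3$ and $X_*=2+\sqrt{4+3\delta_*^2}$.

For $1\le k<n$ and $X$ near $X_*$, we have $0<d_k<\pi$ and $X-2k>2$. Thus all the intermediate steps are defined. The last angle equals $-d_n(X)$ modulo $2\pi$, and it passes through $\theta_*$ at $X_*$.

Choose $I\subset(1,\infty)$ to be a short interval centred at $X_*-2n$, and $[X_a,X_b]$ a shorter one centred at $X_*$. With $T=X_b$, hypotheses (H1)–(H3) hold.

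The Proposition gives a horseshoe for all small $\varepsilon$ and $|h|$ and all $\delta$ near $\delta_*$. By (3), $|h|\le1/r$, and $\varepsilon\to0$ as $\gamma\to0$ at fixed $r$ and fixed detunings. This proves Theorem 1 when $\Delta_1^*\ne0$, for any $\Delta_0^*$.

### B. Resonant subharmonic.

Now let $\Delta_1^*=0$ and $\Delta_0^*\ne0$. Then $\delta_*=0$, and $h_*$ is not real and has modulus $1/r^*$. In this subsection write $h_*=h_1+ih_2$. Take

$$\theta_*=0,\quad I=[\tfrac1{10},\tfrac12],\quad X_a=6+\tfrac14,\quad X_b=6+\tfrac9{10},\quad T=8,\quad n=4.$$

With $\hat A=X-ih_2y$, the slow equation reads

$$\frac{dX}{ds}=1-h_1X-h_2^2y,\qquad\frac{dy}{ds}=X-h_1y.$$

As $h_*\to0$ it tends to $dX/ds=1$, $dy/ds=X$, and $|\hat A|\to|X|$. We check the hypotheses in this limit, in the variables $(X,y)$. All inequalities will be strict on compact sets, so they persist for every sufficiently small non-real $h_*$.

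Consider an arc that starts at $X=-a$, with $0<a<1$, and has $y\ne0$ at $X=0$. It avoids the origin and, when continued far enough, is of type (b). The equation $\int_{-a}^{X}(|\xi|-1)\,d\xi=0$ shows that $s_0$ corresponds to

$$X=x(a):=1+\sqrt{1+2a-a^2}\in(2,\,1+\sqrt2). \tag{11}$$

The arc from $P(w,0)=-w$ is $y=(X^2-w^2)/2$. It has $y\ne0$ at $X=0$, and $x(w)<X_a$. Hence (H1) holds.

Let the first spike start at $X=6+a$, with $a\in[\frac14,\frac9{10}]$. Its angle is $\arg\hat A=-h_2(\tau+o(1))$, where

$$\tau=\frac{X^2-w^2}{2X}\in(3,4).$$

This angle has nonzero sine. Two steps of type (a) follow. Each lowers $w$ by $2$ and changes $\theta$ by $\pm\pi$. The third spike thus ends at the point $X=-a$, $y=-a\tau$.

The next arc is

$$y=-a\tau+\tfrac12(X^2-a^2).$$

It has $y\ne0$ at $X=0$, so it is of type (b). By (11), the fourth spike starts at $X=x(a)$, where

$$y=y_1:=x(a)+a-a^2-a\tau.$$

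It ends with

$$w^\sharp=x(a)-2+o(1),\qquad\theta^\sharp=-h_2\Big(\frac{y_1}{x(a)}+o(1)\Big)\pmod{2\pi}.$$

Since $\sqrt{23}/4-1\le x(a)-2<\sqrt2-1$, the value $w^\sharp$ lies in the interior of $I$. This proves (H2). For (H3), we have

$$y_1>2-1>0\quad\text{at } a=\tfrac14,\qquad y_1<1+\sqrt2+0.09-2.7<0\quad\text{at } a=\tfrac9{10}.$$

The Proposition therefore applies for every sufficiently large $r^*$. This completes the proof of Theorem 1. ∎

## VII. GLOBAL CONVERGENCE AT RESONANCE.

We now prove Theorem 2. At resonance $\varepsilon=\gamma r$, and

$$A'=\gamma(r-A)-B^2,\qquad B'=-B+A\bar B.$$

Write $A=X+iY$ and $B^2=U+iV$. If $r\le1$, then

$$(|A-r|^2+N)'=-2\gamma|A-r|^2-2(N-rU)\le-2\gamma|A-r|^2.$$

LaSalle's principle gives convergence to $(r,0)$. Solutions with $B\equiv0$ converge to this point for any $r$.

Assume from now on that $r>1$ and $B\ne0$. The quantity $M=|A|^2+N$ satisfies $M'\le\gamma(r^2-M)$. The solution is therefore bounded, and eventually $N+\gamma\le3r^2$.

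Put $g=Nv/\varepsilon$. Equations (2) and (5), together with $Y=u\sin\theta+v\cos\theta$, give

$$Y'=-\gamma Y-V,\qquad V'=-2V+2NY,\qquad g'=-(2+\gamma)g-V,$$

$$uV=NY-\varepsilon g\cos\theta.$$

Define

$$\nu=\frac N{N+\gamma},\qquad\zeta=\frac V{\sqrt{N+\gamma}},\qquad c=\frac{\sqrt\gamma}{2\sqrt3},\qquad\mathcal L=Y^2+\zeta^2+cg^2.$$

Differentiating, and eliminating $uV$ with the identity above, we find

$$\mathcal L'=-2\gamma Y^2-2(1-\nu)^2YV-(4-2\nu)\zeta^2-2c(2+\gamma)g^2+2gV\Big(\frac{\nu\varepsilon\cos\theta}{N+\gamma}-c\Big).$$

The mixed terms eventually satisfy

$$2(1-\nu)^2|YV|=2(1-\nu)^{3/2}\sqrt\gamma\,|Y\zeta|\le\gamma Y^2+2(1-\nu)\zeta^2,$$

$$\frac{2\nu\varepsilon|gV|}{N+\gamma}\le r\sqrt\gamma\,|g\zeta|,\qquad 2c|gV|\le r\sqrt\gamma\,|g\zeta|.$$

The second bound uses $N/(N+\gamma)^{3/2}\le1/(2\sqrt\gamma)$. Hence

$$\mathcal L'\le-\gamma Y^2-2\zeta^2-4cg^2+2r\sqrt\gamma\,|g\zeta|.$$

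The right side is negative definite when $\gamma r^2<8c$, that is, when $\gamma r^4<16/3$. Under our hypothesis $\mathcal L\to0$, and so $Y,V\to0$.

On the $\omega$-limit set $\Omega$ of the solution, $A$ is therefore real, and $B$ is real or purely imaginary.

If $B$ is purely imaginary, then $X'=\gamma(r-X)+N$ and $N'=-2(X+1)N$. A bounded complete orbit has $X\ge r$. Thus $N$ grows exponentially in backward time unless it vanishes, and $\Omega$ contains no such point with $B\ne0$.

If $B$ is real and nonzero, put $N_*=\gamma(r-1)$. Then

$$\big[(X-1)^2+N-N_*\log N\big]'=-2\gamma(X-1)^2,$$

and the orbit converges to one of the stationary points $(A,B)=(1,B_*)$, with $B_*=\pm\sqrt{N_*}$. The linearization of the full system there splits into the blocks

$$\begin{pmatrix}-\gamma&-2B_*\\B_*&0\end{pmatrix},\qquad\begin{pmatrix}-\gamma&-2B_*\\B_*&-2\end{pmatrix}.$$

Both have negative trace and positive determinant, so these points are asymptotically stable. If $\Omega$ contains a point with $B\ne0$, it therefore contains one of them, and the solution converges to it.

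Otherwise $\Omega$ is a compact invariant subset of the plane $B=0$, and must be the point $(r,0)$. ∎

## VIII. ACOUSTICAL ESTIMATES.

In terms of the quality factors $Q_j=\omega_j/2\gamma_j$, the loss ratio is $\gamma=2Q_1/Q_0$. Theorem 1 thus concerns resonators with $Q_0\gg Q_1$.

No special distribution of modes is needed. In a resonator with equidistant modes, the frequency mismatches satisfy $\gamma_0\Delta_0=2\gamma_1\Delta_1$, so $\Delta_1=\gamma\Delta_0/2$. The detunings then have the same sign, and (6) fails. For fixed $\Delta_0\ne0$, however, $\Delta_1\to0$ as $\gamma\to0$. Theorem 1 with $\Delta_1^*=0$ therefore gives a horseshoe in such a resonator.

On the horseshoe of Sec. VI B, the pressure amplitudes stay below about $7\gamma_1/\beta$, however large $r$ is. With the values $\gamma_1=523.6\ \mathrm{s^{-1}}$ and $\beta=0.0012\ \mathrm{s^{-1}Pa^{-1}}$ of Ref. 2, this is about 3 MPa. The simulations in Ref. 2 used $\gamma=1$, which is not claimed to lie in the range of Theorem 1.

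## IX. CONCLUSIONS.

Condition (6) governs the local instability of the stationary subharmonic, but it is not necessary for chaos. When the fundamental has sufficiently low losses, any nonzero detuning of either field produces, at large pump, trains of bursts whose signs follow an arbitrary binary sequence. This happens on open sets of parameters, including those where the stationary subharmonic is linearly stable at every pump above threshold. At exact resonance, in the same limit, all solutions converge.

The chaotic sets are not shown to be attractors, and where the stationary state is stable they may be visible only as transients. The proof gives no numerical value for $\eta$. The global dynamics at exact resonance outside the range of Theorem 2 is not decided here.
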